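\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{notation}[equation]{Notation}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Vect}{\operatorname{Vect}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\PP}{\operatorname{PP}}
\newcommand{\Z}{{\mathbb Z}}
\renewcommand{\P}{{\mathbb P}}
\renewcommand{\O}{{\mathcal O}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\p}{{\mathfrak p}}
\renewcommand{\theenumi}{\alph{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}
\numberwithin{equation}{section}

\begin{document}
\title{Patching over Fields in Arbitrary Dimension}
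\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We extend patching over fields from curves to normal proper schemes of any dimension, over complete or henselian base rings. The covers we use have the property that every finite, or every countable, set of points lies in one patch. Some such hypothesis is needed: beyond curves, patching fails for the usual finite covers, however the fields are enlarged.
\end{abstract}

\section{Introduction}

This manuscript carries {\it patching over fields} from curves to schemes of arbitrary dimension. The method is due to Harbater and Hartmann \cite{HH}. Given a smooth projective curve over a complete discrete valuation ring, they attach to each subset $U$ of the closed fibre an extension $F_U$ of the function field $F$. Their main result (\cite{HH}, Theorem~4.12) says that vector spaces over $F_{U_1}$ and $F_{U_2}$, identified over $F_{U_1\cap U_2}$, come from a unique vector space over $F_{U_1\cup U_2}$.

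That theorem has since been extended to torsors (\cite{HHKtors}, \cite{HKL}), to two-dimensional complete local domains \cite{HHKref}, to curves over complete ultrametric fields \cite{Meh1}, and to neighborhoods of certain fibres of relative analytic curves \cite{Meh2}. In each case the space that is cut into patches is a curve. In higher dimension, \cite{HHKpush} studies the gluing of formal modules, but we know of no patching theorem for vector spaces over the function field. Over a henselian discrete valuation ring, Wang \cite{Wang} proved patching for \'etale algebras on curves, and left the case of vector spaces open.

One would most like to patch along every affine open cover of the closed fibre. We show that this is impossible in relative dimension at least two, even if the $F_U$ are replaced by arbitrary larger rings (Theorem~\ref{finite}). Our main results say that patching is restored when the cover is large enough. Let $\hat X$ be a normal integral proper scheme over a ring $T$, with closed fibre $X$. The dimensions and characteristics of $\hat X$ and $T$ are unrestricted. Then vector spaces over the function field $F$ can be patched from:
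\begin{itemize}
\item the fraction fields $F_U$ of the completed rings $\hat R_U$, if $T$ is complete and every countable subset of $X$ lies in a member of the cover (Theorem~\ref{main}(\ref{maina}));
\item the rings $F\cdot\hat R_U$, if $T$ is complete and every finite subset of $X$ that lies on a prime divisor $D\not\subseteq X$ of $\hat X$ lies in a member of the cover (Theorem~\ref{main}(\ref{mainb}));
\item the fraction fields of the henselized rings, if $T$ is any henselian local ring and every finite subset of $X$ lies in a member of the cover (Theorem~\ref{hensel}).
\end{itemize}
For the curves of \cite{HH}, the second hypothesis holds for every cover, and $F\cdot\hat R_U=F_U$. So the second statement contains their theorem for open sets. In the first statement, ``countable'' cannot be replaced by ``finite'' (Theorem~\ref{countable}). The third is false for two patches on the line, which answers Wang's question (Corollary~\ref{line}). We do not classify all the covers for which patching holds.

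Our approach does not factor matrices. In the complete case we construct a coherent lattice in the given data, and algebraize it by Grothendieck's Existence Theorem. The difficulty is that meromorphic bundles need not have global lattices. This is familiar in complex geometry, where Malgrange \cite{Mal} produced a lattice from a flat connection (see also \cite{Ked}, \S5.3). We have no connection, and instead compare the lattices that exist near different finite sets of points. Several ingredients are borrowed. Covers in which every finite set lies in a member come from the work of Weiss \cite{Wei} in topology. The modifications in Proposition~\ref{divisor} are in the spirit of Langton \cite{Lan}. The counterexamples use the locally split covers attached to loops in a closed fibre, as in \cite{HHKtors}.

Section~\ref{setup} sets up the framework, and Section~\ref{prelim} treats lattices. The patching theorems are proven in Sections~\ref{completesec} and~\ref{henselsec}, and the counterexamples in Section~\ref{failure}. Section~\ref{applications} gives applications.

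\section{The setup for patching over fields}\label{setup}

\begin{notation}\label{nota}
Let $T$ be a ring with an ideal $I$, of one of the following two kinds.
\begin{itemize}
\item The {\bf complete case}: $T$ is excellent and $I$-adically complete. An example is a complete Noetherian local ring with its maximal ideal.
\item The {\bf henselian case}: $T$ is a henselian local ring, not necessarily Noetherian, and $I$ is its maximal ideal.
\end{itemize}
Let $\hat X$ be a normal integral proper $T$-scheme, with function field $F$ and closed fibre $X=\hat X\times_TT/I$. A {\bf patch} is a set $U=\tilde U\cap X$, where $\tilde U\subseteq\hat X$ is an affine open subset. A {\bf cover} is a family of patches whose union is $X$.

In the complete case, $\hat R_U$ is the $I$-adic completion of $\O(\tilde U)$, and $F_U$ is its total ring of fractions. We also set $F_U^\circ=\hat R_U\otimes_{\O(\tilde U)}F\subseteq F_U$. In the henselian case, $R_U^h$ is the henselization of $\O(\tilde U)$ along $I$, and $F_U^h=R_U^h\otimes_{\O(\tilde U)}F$.
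\end{notation}

These rings depend only on $U$, and inclusions of patches give restriction maps. Both $F_U$ and $F_U^h$ are products of fields, one for each connected component of $U$. Finite intersections of patches are patches, and every cover has a finite subcover.

Let $E=\{E_U\}$ be any system of commutative $F$-algebras with restriction maps, and let $\U$ be a cover. A {\bf patching problem} $\V$ of dimension $n$ consists of free $E_U$-modules $V_U$ of rank $n$, for $U\in\U$, together with isomorphisms
$$V_U\otimes_{E_U}E_{U\cap U'}\to V_{U'}\otimes_{E_{U'}}E_{U\cap U'}$$
that satisfy the cocycle condition on triple intersections. Patching problems form a category $\PP(\U,E)$, and there is a base change functor
$$\beta:\Vect(F)\to\PP(\U,E)$$
on finite dimensional vector spaces. A {\bf solution} of $\V$ is a vector space $V$ with $\beta(V)\simeq\V$. We say that {\bf patching holds} if $\beta$ is an equivalence of categories. For two patches, $\PP(\U,E)$ is the 2-fibre product considered in \cite{HH}.

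A patch $W$ is {\bf small} if it lies in a member of $\U$. In that case $\V$ determines an $E_W$-module $V_W$. So $\V$ restricts to any refinement of $\U$. It also restricts to any patch $U$, which is covered by its intersections with the members of $\U$. A solution over $U$ is a free $E_U$-module that induces this restriction.

Put $E_X=F$. We say that $E$ has the {\bf intersection property} if
$$0\to E_U\to\prod_aE_{W_a}\to\prod_{a,b}E_{W_a\cap W_b}$$
is exact whenever $U$ is $X$ or a patch, and $U$ is a finite union of patches $W_a$. The same then holds for infinite unions, by quasi-compactness.

\begin{lemma}\label{refine}
If $E$ has the intersection property, then $\beta$ is fully faithful, and so is restriction to a refinement of $\U$. In particular, a patching problem has a solution if its restriction to some refinement does.
\end{lemma}

\begin{proof}
Choose bases, and apply the intersection property to the entries of the matrices that represent a morphism.
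\end{proof}

\section{Preliminary results}\label{prelim}

In this section and the next we are in the complete case. Ideal-adic completions of excellent rings are excellent \cite{KS}. So $\hat R_U$ is excellent, and it is normal because $\O(\tilde U)\to\hat R_U$ is regular. The restriction maps are flat, as are the maps from $\hat R_U$ to the complete local rings $\hat\O_x$ of $\hat X$ at points $x\in U$. For a connected patch $U$, the scheme $\Spec\hat R_U$ over the ring $\hat R_U$ again satisfies Notation~\ref{nota}.

We use Grothendieck's Existence Theorem (\cite{EGA}, Corollary~5.1.6) in the following form. For a finite cover $\{W_a\}$, coherent sheaves on $\hat X$ are equivalent to systems of finite $\hat R_{W_a}$-modules with gluing isomorphisms that satisfy the cocycle condition.

\subsection{Intersection}

The following is essentially due to Hironaka and Matsumura \cite{HM}.

\begin{prop}\label{intersection}
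The system $\{F_U\}$ has the intersection property.
\end{prop}

\begin{proof}
Replacing $\hat X$ by the components of $\Spec\hat R_U$, we may assume $U=X$. Injectivity is clear. Let $f_a\in F_{W_a}$ be compatible, and let $J_a=\{g\in\hat R_{W_a}\mid gf_a\in\hat R_{W_a}\}$. These ideals commute with flat base change, so they come from a nonzero coherent ideal $J\subseteq\O_{\hat X}$. Multiplication by the $f_a$ comes from a homomorphism $J\to\O_{\hat X}$. At the generic point this is multiplication by an element of $F$, which induces each $f_a$.
\end{proof}

\subsection{Branches}

A {\bf branch} with {\bf centre} $x\in X$ is a height one prime $\wp\subset\hat\O_x$ such that $\wp+I\hat\O_x$ is primary for the maximal ideal. (Unlike the branches in \cite{HH}, it need not contain $I$.) Let $\O_\wp$ be the discrete valuation ring $(\hat\O_x)_\wp$. If $x\in W$, then by flatness $\wp$ lies over a prime of $\hat R_W$ of height at most one. Similarly it lies over either a prime divisor or the generic point of $\hat X$.

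\begin{lemma}\label{branches}
\begin{enumerate}
\item Each height one prime $\p$ of $\hat R_W$ lies under at least one, and only finitely many, branches centred in $W$.\label{bra}
\item Let $D$ be a prime divisor of $\hat X$, and let $\tilde D_0$ be the closed fibre of its normalization $\tilde D$. Then $\tilde D_0$ is connected, and its irreducible components correspond to the branches over $D$. A uniformizer $\pi\in F$ of $D$ is a uniformizer of each of these branches.\label{brb}
\item If two components of $\tilde D_0$ meet at a point over $x\in X$, then their branches lie over the same prime of $\hat R_W$ for every patch $W$ containing $x$.\label{brc}
\end{enumerate}
\end{lemma}

\begin{proof}
(\ref{bra}) Let $B$ be the normalization of $\hat R_W/\p$. It is finite over $\hat R_W$ and so $I$-adically complete. By excellence, $B\otimes\hat\O_x$ is the normalization of the reduced ring $\hat\O_x/\p\hat\O_x$. It is the product of the completions $\hat B_{x'}$ at the points $x'$ over $x$. So these points correspond to the height one primes $\wp\subset\hat\O_x$ over $\p$, with $\hat B_{x'}$ a finite extension of $\hat\O_x/\wp$. Thus $\wp$ is a branch exactly when $x'$ is a generic point of $\Spec B/IB$, which is a non-empty Noetherian scheme.

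(\ref{brb}) The correspondence is proven in the same way. Since $\tilde D$ is integral and proper over $T$, the theorem on formal functions shows that $\tilde D_0$ is connected. The last assertion holds because the formal fibres of $\hat X$ are reduced.

(\ref{brc}) The scheme $\tilde D\times_{\hat X}\Spec\hat R_W$ is normal. Its connected components are the normalizations of the $\Spec\hat R_W/\p$ with $\p$ over $D$. The two given components lie in the same one.
\end{proof}

\subsection{Lattices}

Fix a patching problem $\V$ for the system $\{F_U\}$ on a cover $\U$. A {\bf lattice} over a small patch $W$ is a finite $\hat R_W$-submodule $N\subseteq V_W$ that spans $V_W$. We recall two facts (\cite{Bou}, VII, \S4). A reflexive lattice is determined by its localizations at the height one primes. And these localizations may be changed arbitrarily at finitely many primes.

Each branch $\wp$ has a vector space $V_\wp$ over the fraction field of $\O_\wp$, obtained from $\V$ by base change. If $\wp$ is centred in $W$, then $N$ has a {\bf stalk} $N_\wp=N\otimes\O_\wp\subset V_\wp$. Stalks commute with sums and intersections, by flatness. Two lattices over $W$ have the same stalk at all but finitely many branches, by Lemma~\ref{branches}(\ref{bra}).

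Let $\Sigma$ be a set of branches. A {\bf $\Sigma$-family} $\Lambda$ is a choice of an $\O_\wp$-lattice $\Lambda_\wp\subset V_\wp$ for each $\wp\in\Sigma$. If $\Sigma$ consists of all branches, we just say {\bf family}. We call $\Lambda$ {\bf regular} at $x\in X$ if there is a lattice $N$ over a small patch $W\ni x$ with $N_\wp=\Lambda_\wp$ for all $\wp\in\Sigma$ centred in $W$. Regularity at $x$ is preserved by sums and intersections.

\begin{prop}\label{criterion}
If some family $\Lambda$ is regular at every point of $X$, then $\V$ has a solution $V$. Moreover $V\otimes_F\O_\wp=\Lambda_\wp$ for every branch $\wp$ over the generic point of $\hat X$.
\end{prop}

\begin{proof}
Cover $X$ by finitely many small patches $W_a$ that carry lattices $N_a$ with stalks $\Lambda_\wp$. Passing to double duals does not change the stalks, so we may take $N_a$ reflexive. Over $W_a\cap W_b$, the two induced lattices are reflexive and have the same stalks. By Lemma~\ref{branches}(\ref{bra}) they agree at every height one prime, so they are equal. Hence the $N_a$ come from a coherent sheaf on $\hat X$. Its generic fibre $V$ is a solution on the cover $\{W_a\}$, and it has the stated stalks. Now apply Lemma~\ref{refine}.
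\end{proof}

The next lemma reduces the search for such a family to finding bounds.

\begin{lemma}\label{stabilize}
Let $\Lambda^-\subseteq\Lambda^+$ be $\Sigma$-families that differ at only finitely many branches. Suppose that for each finite $S\subseteq X$, some $\Sigma$-family between them is regular on $S$. Then some $\Sigma$-family between them is regular on $X$.
\end{lemma}

\begin{proof}
The $\Sigma$-families between $\Lambda^-$ and $\Lambda^+$ that are regular on $S$ form a non-empty set, closed under sums. Since $\Lambda^+/\Lambda^-$ has finite total length, this set has a greatest element $\Lambda^S$. It decreases as $S$ grows. Choose $S$ so that $\Lambda^S/\Lambda^-$ has least length. Then for every $x\in X$, the family $\Lambda^S=\Lambda^{S\cup\{x\}}$ is regular at $x$.
\end{proof}

\section{The complete case}\label{completesec}

We keep the patching problem $\V$, of dimension $n$. Choose a finite subcover $U_1,\dots,U_r$ of $\U$, and a lattice $M_i$ over each $U_i$. Define a reference family $M$ by $M_\wp=M_{i,\wp}$, where $i$ is the least index for which $U_i$ contains the centre of $\wp$.

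\subsection{Families of bounded size}

The {\bf support} of a family $\Lambda$ is the set of branches with $\Lambda_\wp\ne M_\wp$. We say that $\Lambda$ has {\bf size at most $b$} if its support has at most $b$ elements, and $\wp^bM_\wp\subseteq\Lambda_\wp\subseteq\wp^{-b}M_\wp$ for all $\wp$. In the next proposition the support is allowed to vary with $S$.

\begin{prop}\label{bounded}
Suppose there is an integer $b$ such that for every finite $S\subseteq X$, some family of size at most $b$ is regular on $S$. Then $\V$ has a solution.
\end{prop}

\begin{proof}
Call a set $\Sigma$ of branches {\it persistent} if for every finite $S$ there is a family of size at most $b$, regular on $S$, whose support contains $\Sigma$. The empty set is persistent, and persistent sets have at most $b$ elements. Let $\Sigma$ be a maximal one. For each $\wp\notin\Sigma$ there is then a finite set $S_\wp$ such that no family of size at most $b$ that is regular on $S_\wp$ has support containing $\Sigma\cup\{\wp\}$.

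Let $S$ be finite. Choose in turn three families $\Lambda^1,\Lambda^2,\Lambda^3$ of size at most $b$, with supports containing $\Sigma$. We require $\Lambda^j$ to be regular on $S$, and also on $S_\wp$ for each of the finitely many $\wp\notin\Sigma$ in the supports of the earlier ones. Any two of the three supports then meet exactly in $\Sigma$. Put
$$\Lambda=(\Lambda^1\cap\Lambda^2)+(\Lambda^1\cap\Lambda^3)+(\Lambda^2\cap\Lambda^3).$$
This family is regular on $S$. If $\wp\notin\Sigma$, at least two of the $\Lambda^j_\wp$ equal $M_\wp$, and so $\Lambda_\wp=M_\wp$. If $\wp\in\Sigma$, then $\Lambda_\wp$ lies between $\wp^bM_\wp$ and $\wp^{-b}M_\wp$. These bounds do not depend on $S$. So Lemma~\ref{stabilize} and Proposition~\ref{criterion} apply.
\end{proof}

As a consequence, on any cover, solvability can be tested on one sufficiently general patch.

\begin{thm}\label{test}
If $\V$ has no solution, then there is a countable set $S\subseteq X$ such that $\V$ has no solution over any patch that contains $S$.
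\end{thm}

\begin{proof}
By Proposition~\ref{bounded}, for each $b$ there is a finite set $S_b$ on which no family of size at most $b$ is regular. Let $S=\bigcup_bS_b$. Suppose $\V$ has a solution over a patch $U\supseteq S$, and choose a basis of it. Let $\Lambda_\wp$ be the span of this basis if $\wp$ is centred in $U$, and let $\Lambda_\wp=M_\wp$ otherwise. Then $\Lambda$ is regular on $U$. Comparing with $M_i$ over each $U\cap U_i$ shows that its support is finite. So it has size at most $b$ for some $b$, contrary to the choice of $S_b$.
\end{proof}

\subsection{Bounds along a divisor}

Along a prime divisor of $\hat X$ the bounds can be found directly, and countable sets are not needed. Let $\Sigma_D$ be the finite set of branches over $D$.

\begin{prop}\label{divisor}
Let $D$ be a prime divisor of $\hat X$. Suppose that $D\subseteq X$, or that every finite subset of $D\cap X$ lies in a member of $\U$. Then some $\Sigma_D$-family is regular on $X$.
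\end{prop}

\begin{proof}
Every $\Sigma_D$-family is regular at the points outside $D$. If $D\subseteq X$, there is a single branch $\wp$ over $D$. For each small $W$ meeting $D$, the ring $\O_\wp$ is the completion of $\hat R_W$ at a height one prime. So every $\O_\wp$-lattice is the stalk of a lattice over $W$, and any choice will do.

Now assume the second hypothesis, and let $\pi\in F$ be a uniformizer of $D$. A {\it pair} will mean $(\wp,i)$, where $\wp\in\Sigma_D$ is centred in $U_i$. Choose $c\ge0$ with $\pi^cM_{i,\wp}\subseteq M_{j,\wp}$ for all pairs $(\wp,i)$ and $(\wp,j)$. Set
$$B=c\,|\Sigma_D|,\qquad A=n(2B+2c+1)+1.$$
Let $S\subseteq D\cap X$ be finite. Enlarge it to contain the centres of $\Sigma_D$ and, for any two components of $\tilde D_0$ that meet, the image of a common point. A member of $\U$ containing $S$ provides a $\Sigma_D$-family that is regular on $S$. By Lemma~\ref{stabilize}, it suffices to find one with
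\begin{equation}\label{goal}
\pi^{A+B}M_\wp\subseteq\Lambda_\wp\subseteq\pi^{-A-B}M_\wp\qquad(\wp\in\Sigma_D).
\end{equation}

\smallskip
{\it Step 1: Comparing invariants.} Let $\Lambda$ be any $\Sigma_D$-family that is regular on $S$. For each pair there are a basis $e_1,\dots,e_n$ of $\Lambda_\wp$ and integers $a_1(\wp,i)\le\dots\le a_n(\wp,i)$ such that the elements $\pi^{a_l(\wp,i)}e_l$ span $M_{i,\wp}$. For $s\in\Z$ put
$$\Lambda(\wp,i,s)=\pi\Lambda_\wp+(\Lambda_\wp\cap\pi^{-s}M_{i,\wp}).$$
This is spanned by the $e_l$ with $a_l(\wp,i)\le s$ and the $\pi e_l$ with $a_l(\wp,i)>s$. By the choice of $c$,
\begin{equation}\label{sandwich}
\Lambda(\wp,i,s-c)\subseteq\Lambda(\wp,j,s)\subseteq\Lambda(\wp,i,s+c).
\end{equation}
Comparing lengths gives $|a_l(\wp,i)-a_l(\wp,j)|\le c$.

Next suppose that the components of $\wp$ and $\wp'$ meet over a point $x\in S\cap U_i$. Near $x$, the family $\Lambda$ comes from a lattice $N$ over a patch $W\subseteq U_i$. By Lemma~\ref{branches}, $\wp$ and $\wp'$ lie over the same prime $\p$ of $\hat R_W$, and $\pi$ is a uniformizer at all three primes. So $a_l(\wp,i)=a_l(\wp',i)$, both being invariants of $M_i$ relative to $N$ at $\p$. Since $\tilde D_0$ is connected, it follows that for each $l$, the values of $a_l$ at any two pairs differ by at most $B$.

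\smallskip
{\it Step 2: Closing gaps.} Fix one pair, and write $a_l$ for its invariants. Among the $\Sigma_D$-families regular on $S$, choose $\Lambda$ to minimize $\sum_l|a_l|$. We claim that $|a_l|\le A$ for all $l$. By Step~1 this implies \eqref{goal}.

Suppose $a_n>A$. Each $a_l$ is within $B+c$ of exactly $2B+2c+1$ integers. So there is an integer $s$ with $0<s<a_n$ and $|s-a_l|>B+c$ for all $l$. By Step~1, no invariant of any pair lies in $[s-c,s+c]$. Hence by \eqref{sandwich}, the lattice $\Lambda'_\wp:=\Lambda(\wp,i,s)$ does not depend on $i$.

The family $\Lambda'$ is regular on $S$. Indeed, if $\Lambda$ comes from $N$ near $x\in S\cap U_i$, then $\Lambda'$ comes from $\pi N+(N\cap\pi^{-s}M_i)$ there. Passing from $\Lambda$ to $\Lambda'$ lowers each $a_l>s$ by one and fixes the others. This contradicts minimality.

If $a_1<-A$, choose $s$ in the same way with $a_1<s<0$, and use $\pi^{-1}\Lambda'$. This raises each $a_l<s$ by one and fixes the others, which is again a contradiction.
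\end{proof}

\subsection{Patching}

\begin{thm}\label{main}
Let $T$ be an excellent $I$-adically complete ring, let $\hat X$ be a normal integral proper $T$-scheme, and let $\U$ be a cover of its closed fibre $X$.
\begin{enumerate}
\item Suppose that every countable subset of $X$ lies in a member of $\U$. Then
$$\Vect(F)\to\PP(\U,\{F_U\})$$
is an equivalence of categories.\label{maina}
\item Suppose that for every prime divisor $D\not\subseteq X$ of $\hat X$, every finite subset of $D\cap X$ lies in a member of $\U$. Then
$$\Vect(F)\to\PP(\U,\{F^\circ_U\})$$
is an equivalence of categories.\label{mainb}
\end{enumerate}
\end{thm}

\begin{proof}
Both functors are fully faithful by Proposition~\ref{intersection}, since $F\subseteq F_U^\circ\subseteq F_U$ for $U\neq\varnothing$. A patching problem has a solution over each member of $\U$, so (\ref{maina}) follows from Theorem~\ref{test}.

For (\ref{mainb}), take a patching problem for $\{F_U^\circ\}$, and choose a basis of each of its modules. Let $\V$ be the induced problem for $\{F_U\}$, and let $M_i$ be spanned by the basis chosen over $U_i$. If $\wp$ lies over the generic point of $\hat X$ and is centred in $U$, then $F_U^\circ$ maps into $\O_\wp$. So at such a branch all the chosen bases span $M_\wp$. Hence the finitely many branches at which two of the $M_i$ disagree lie over prime divisors $D_1,\dots,D_q$.

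Define a family $\Lambda$ by using Proposition~\ref{divisor} on each $\Sigma_{D_j}$, and putting $\Lambda_\wp=M_\wp$ at all other branches. Let $x\in U_i$. On some patch $W$ with $x\in W\subseteq U_i$, each of the $\Sigma_{D_j}$-families comes from a lattice $N_j$. There is a lattice over $W$ that agrees with $N_j$ at the primes over $D_j$, for each $j$, and with $M_i$ at all other height one primes. Its stalks are the $\Lambda_\wp$. So $\Lambda$ is regular on $X$, and Proposition~\ref{criterion} gives a solution $V$ of $\V$.

It remains to see that the matrix of $V\otimes_FF_U\to V_U$ lies in $\GL_n(F_U^\circ)$. By Proposition~\ref{criterion}, it lies in $\GL_n(\O_\wp)$ for each branch centred in $U$ over the generic point of $\hat X$. Every height one prime of $F_U^\circ$ lies under such a branch, and $F_U^\circ$ is normal and Noetherian. The assertion follows.
\end{proof}

\begin{remark}
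Let $\hat X$ be a smooth projective curve over a complete discrete valuation ring. A prime divisor $D\not\subseteq X$ meets $X$ in one point, so every cover satisfies (\ref{mainb}). Also $F_U^\circ=F_U$, by \cite{HH}, Corollary~4.8. Thus (\ref{mainb}), applied to $\hat X$ or to $\Spec\hat R_{U_1\cup U_2}$, gives Theorem~4.12 of \cite{HH} for non-empty open sets $U_1,U_2$.
\end{remark}

\section{The henselian case}\label{henselsec}

We will use proper base change in the following form (\cite{Stacks}, Tags 0A0C and 0A48). Let $Y$ be proper over a henselian pair, with closed fibre $Y_0$. Then an \'etale sheaf of sets has the same sections over $Y$ as over $Y_0$. If the pair is a local ring with its maximal ideal, then finite \'etale covers of $Y_0$ lift uniquely to $Y$.

Assume the henselian case of Notation~\ref{nota}. For a finite Galois extension $L/F$, let $\hat X_L$ be the normalization of $\hat X$ in $L$. Let $X_L$ be its closed fibre, and let $U_L\subseteq X_L$ be the inverse image of $U$. Since $\hat X_L$ is a limit of finite $\hat X$-schemes, $X_L$ is connected and its finite \'etale covers lift to $\hat X_L$.

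The map $X_L\to X$ is integral, and its fibres are the orbits of $\Gal(L/F)$. So $X_L$ has finitely many irreducible components. Each is an image of the normalization of a component of $X$ in an algebraic extension of finite separable degree. Such a normalization is homeomorphic to a variety. Hence $X_L$ is a Noetherian space.

\subsection{Intersection}

\begin{lemma}\label{locconst}
The locally constant functions $U_L\to L$ form a subring of $L\otimes_FF_U^h$. Each element of $F_U^h$ lies in this subring once $L$ is large enough. The system $\{F_U^h\}$ has the intersection property.
\end{lemma}

\begin{proof}
Let $B$ be the integral closure of $\O(\tilde U)$ in $L$. The ring $B\otimes R_U^h$ is a filtered colimit of \'etale $B$-algebras. So it is integrally closed in $L\otimes_FF_U^h$, and contains all the idempotents. It is also integral over $R_U^h$, hence henselian along $I$. So these idempotents correspond to the open and closed subsets of $U_L$, and their $L$-span is the ring of locally constant functions. An element of $F_U^h$ is a root of a separable polynomial over $F$. It lies in this span as soon as the polynomial splits over $L$.

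The map $F_U^h\to\prod F^h_{W_a}$ is injective, since it kills no nonzero idempotent. For large $L$, compatible elements $f_a\in F^h_{W_a}$ glue to a locally constant function on $U_L$. This is an element $f\in L\otimes_FF_U^h$; when $U=X$, we use here that $X_L$ is connected. Expanding $f$ in an $F$-basis of $L$ that contains $1$, injectivity shows that $f\in F_U^h$.
\end{proof}

\subsection{Patching}

\begin{thm}\label{hensel}
Let $T$ be a henselian local ring, and let $\hat X$ be a normal integral proper $T$-scheme. Let $\U$ be a cover such that every finite subset of $X$ lies in a member of $\U$. Then
$$\Vect(F)\to\PP(\U,\{F_U^h\})$$
is an equivalence of categories.
\end{thm}

\begin{proof}
By Lemmas~\ref{refine} and~\ref{locconst}, it suffices to solve a given problem $\V$ on a finite subcover $U_1,\dots,U_r$. Choose bases, and let $A_{ij}$ be the gluing matrices. For some $L$ they are locally constant functions $(U_i\cap U_j)_L\to\GL_n(L)$. Give $\GL_n(L)$ the discrete topology, and glue the spaces $U_{i,L}\times\GL_n(L)$ by left multiplication by the $A_{ij}$. The result is a topological covering space $P\to X_L$.

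\smallskip
{\it Step 1: Choosing a patch.} Let $S\subseteq X$ consist of the images of the generic points of all intersections $Z\cap Z'$, where $Z,Z'$ are irreducible components of $X_L$, possibly equal. This set is finite, so it lies in some $U\in\U$.

Every connected component of $P$ remains connected over $U_L$. Indeed, $P$ is a disjoint union of sheets over each $Z$, and each sheet remains non-empty and irreducible over $U_L$. If a sheet over $Z$ meets a sheet over $Z'$, then they meet above a generic point of $Z\cap Z'$, and that point lies in $U_L$.

\smallskip
{\it Step 2: Some component of $P$ is a finite covering.} A basis of $V_U$ gives matrices $B_i\in\GL_n(F^h_{U\cap U_i})$ with $B_i=A_{ij}B_j$. They are locally constant functions on $(U\cap U_i)_{L'}$ for some $L'\supseteq L$. Fix representatives for the cosets $\GL_n(L)\backslash\GL_n(L')$. The representative $\gamma(z)$ of $B_i(z)$ does not depend on $i$. So the functions $B_i\gamma^{-1}$ define a continuous map $U_{L'}\to P$ over $X_L$.

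The map $U_{L'}\to U_L$ is a topological quotient by a finite group, so it is open and closed with finite fibres. Hence the image of $U_{L'}$ is open and closed in $P|_{U_L}$, and has finite fibres over $U_L$. By Step~1, some connected component $C$ of $P$ is a finite covering of $X_L$.

\smallskip
{\it Step 3: The solution.} View $C$ as a finite \'etale $X_L$-scheme, and lift it to a finite \'etale cover of $\hat X_L$. This cover is normal and connected. Let $L''/F$ be a finite Galois extension containing its function field. Then $X_{L''}\to X_L$ factors through $C$, and hence through $P$. This gives matrices $B'_i\in\GL_n(L''\otimes_FF^h_{U_i})$ with $B_i'=A_{ij}B_j'$.

Let $V$ be the $F$-vector space of tuples $(v_i)$ with $v_i\in(F^h_{U_i})^n$ and $v_i=A_{ij}v_j$. By the intersection property, $L''\otimes_FV$ consists of the tuples $(B_i'w)$ with $w\in(L'')^n$. So each map $V\otimes_FF^h_{U_i}\to V_{U_i}$ becomes an isomorphism after tensoring with $L''$. It is therefore an isomorphism, and $V$ is a solution.
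\end{proof}

\section{The failure of patching for smaller covers}\label{failure}

\subsection{A norm obstruction}

Let $E_i,E_{ij},E_{ijl}$ be the $F$-algebras attached to the members of a cover and their intersections. We also allow any fields $F\le E_1,E_2\le E_0$, with $E_{12}=E_0$. For a finite extension $L/F$, write $L_i=L\otimes_FE_i$, and so on. A {\bf $\Z$-cocycle} for $L$ is a system of locally constant functions $\nu_{ij}:\Spec L_{ij}\to\Z$ with $\nu_{ij}+\nu_{jl}=\nu_{il}$.

Suppose that patching holds, and let $c\in L^\times$. Gluing the $L_i$ by the units $c^{\nu_{ij}}$ gives a patching problem with an action of $L$. Its solution is a one-dimensional $L$-vector space. A nonzero vector in it gives units $\theta_i\in L_i^\times$ with
\begin{equation}\label{theta}
\theta_i=c^{\nu_{ij}}\theta_j .
\end{equation}

Let $M/L$ be a cyclic extension of prime degree $\ell$, with generator $\sigma$. Call it {\bf topological} if it splits over each $L_i$, with transition functions that lift to a $\Z$-cocycle $\nu$. Explicitly, this means that there are locally constant functions $h_i:\Spec M_i\to\Z$ with
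$$\sigma h_i\equiv h_i+1,\qquad h_i-h_j\equiv\nu_{ij}\pmod\ell.$$
This property persists if we refine the cover or extend the algebras.

\begin{lemma}\label{norm}
If patching holds and $M/L$ is topological, then every $c\in L^\times$ is a norm from $M$.
\end{lemma}

\begin{proof}
Put $\mu_{ij}=(h_i-h_j-\nu_{ij})/\ell$ and $g_i=(h_i+1-\sigma h_i)/\ell$. Then $\mu$ is a $\Z$-cocycle for $M$. Moreover $\sigma\mu_{ij}-\mu_{ij}=g_j-g_i$ and $\sum_{a=0}^{\ell-1}\sigma^ag_i=1$. By \eqref{theta} there are units $\theta_i\in M_i^\times$ with $\theta_i=c^{\mu_{ij}}\theta_j$. The elements $c^{g_i}\sigma(\theta_i)/\theta_i$ agree on overlaps. By full faithfulness they come from an element of $M$, and its norm is $c$.
\end{proof}

\begin{lemma}\label{hilbert}
Let $L$ be a function field in one variable over a Hilbertian field $H$, and let $M/L$ be cyclic of prime degree $\ell$. Then the norm $M^\times\to L^\times$ is not surjective.
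\end{lemma}

\begin{proof}
Choose $x\in L$ transcendental over $H$. Let $L_s$ and $M_s$ be the separable closures of $H(x)$ in $L$ and $M$, so that $[M_s:L_s]=\ell$. Since $H$ is Hilbertian, there is an $a\in H$ such that the place $x=a$ is inert in $M_s$, with separable residue extension. It extends uniquely to discrete valuations of $L$ and $M$, and this changes the residue fields only by purely inseparable extensions. So $M/L$ has residue degree $\ell$ at this place, and a uniformizer of $L$ is not a norm.
\end{proof}

A rational function field over any field is Hilbertian. So is the fraction field of a normal Noetherian domain of dimension at least two, by Weissauer's theorem (\cite{FJ}, Theorems~13.4.2 and~15.4.6).

\subsection{Finite covers}

\begin{thm}\label{finite}
Let $T$ be a henselian discrete valuation ring, and let $\hat X$ be normal, integral, projective and flat over $T$, of relative dimension $d\ge2$. Let $s_0,\dots,s_m$ be sections of an ample line bundle with no common zero, and let $U_i\subseteq X$ be the locus $s_i\ne0$. Then patching fails on $\{U_0,\dots,U_m\}$ and on each of its refinements, for every system of algebras $E_U$ over the system $\{F_U^h\}$. For complete $T$ this includes $\{F_U\}$ and $\{F_U^\circ\}$.
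\end{thm}

\begin{proof}
Let $t$ be a uniformizer of $T$, with fraction field $K$ and residue field $k$. The sections define a finite morphism $\hat X\to\P^m_T$, so $m\ge2$. By Lemmas~\ref{norm} and~\ref{hilbert}, it suffices to find an extension $M/L$ that is topological for $\{F_U^h\}$ on the cover $\{U_i\}$.

Let $C$ be the minimal regular model over $T$ of the elliptic curve $y^2+xy=x^3+t^{m+1}$. Its closed fibre $C_k$ is a polygon of $m+1$ projective lines, with rational nodes $Q_0,\dots,Q_m$. The infinite chain covering this polygon is a $\Z$-torsor, which is trivial over each $W_i=C_k\smallsetminus\{Q_i\}$. Let $\nu_{ij}:W_i\cap W_j\to\Z$ be its transition functions. For any prime $\ell$, its reduction modulo $\ell$ lifts to a connected \'etale $\Z/\ell$-cover $C'\to C$.

Choose sections $u_0,\dots,u_m$ of a sufficiently ample line bundle on $C$ such that $u_j(Q_i)\ne0$ exactly when $i=j$. They are linearly independent over $K$. Consider the zero locus of $\sum u_i\otimes s_i$ on $C\times_T\hat X$. Its generic fibre over $\hat X$ is a divisor on $C_F$.

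Some point of this divisor lies over the generic point of $C$. Otherwise the divisor would be defined over $\bar K$ after extension to $\bar F$. Then $(s_0:\dots:s_m)$ would be a point of $\P^m(\bar K)$, contradicting $d>0$. Let $L$ be the residue field of such a point, and let $Y\subseteq C\times_T\hat X$ be its closure. Thus $L$ is finite over $F$ and contains $K(C)$. Choose $\ell$ not dividing the degree of the algebraic closure of $K(C)$ in $L$. Then $M=L\otimes_{K(C)}K(C')$ is a cyclic field extension of $L$ of degree $\ell$.

For a patch $U$, let $Y_U=Y\times_{\hat X}\Spec R^h_U$. It is proper over $R_U^h$, with generic fibre $\Spec(L\otimes_FF_U^h)$. If $(Q_i,x)\in Y$, then $s_i(x)=0$. So the closed fibre of $Y_{U_i}$ maps into $W_i$. Hence the pullback of $C'$ is trivialized on each of these closed fibres, with transition functions $\nu_{ij}$ modulo $\ell$. By proper base change, the trivializations and the functions $\nu_{ij}$ extend uniquely to $Y_{U_i}$ and $Y_{U_i\cap U_j}$, and satisfy the same identities there. Restricting to the generic fibres shows that $M/L$ is topological.
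\end{proof}

\subsection{Two patches}

For two patches there is an obstruction that involves no geometry.

\begin{thm}\label{diamond}
Let $F\le E_1,E_2\le E_0$ be fields for which patching holds. Suppose that each of $E_1,E_2$ contains an element outside $F$ that is separable algebraic over $F$.
\begin{enumerate}
\item $F$ is not a function field in one variable over a Hilbertian field.\label{dia}
\item If $F$ is not algebraic over a finite field, then neither $E_1$ nor $E_2$ is algebraic over $F$.\label{dib}
\end{enumerate}
\end{thm}

\begin{proof}
Let $L/F$ be a finite Galois extension containing the two elements. Form the bipartite graph with vertex set $\Spec L_1\sqcup\Spec L_2$ and edge set $\Spec L_0$. A vertex over $E_i$ has degree $[L\cap E_0:L\cap E_i]$. This is at least two, because $E_1\cap E_2=F$ by full faithfulness. So the graph has a cycle. Let $\nu$ be the $\Z$-cocycle that is $1$ on one edge $\epsilon$ of this cycle and $0$ on all other edges.

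(\ref{dia}) Glue the split quadratic algebras $L_i\times L_i$ by $\nu$ modulo $2$. Since $\beta$ preserves tensor products, the solution is a $\Z/2$-Galois $L$-algebra $M$. It is a field, since $\nu$ has odd sum along the cycle and so is not a coboundary modulo $2$. It is topological by construction. Now use Lemmas~\ref{norm} and~\ref{hilbert}.

(\ref{dib}) Apply \eqref{theta} with $c\in F^\times$ not a root of unity. This gives a nonzero element $\theta_v$ in the residue field of each vertex $v$. These elements agree across every edge except $\epsilon$, where they differ by the factor $c$. Suppose that $E_1$ or $E_2$ is algebraic over $F$. Going around the cycle without crossing $\epsilon$, we see that all its $\theta_v$ are algebraic over $L$, with the same minimal polynomial. So this polynomial has roots $\theta$ and $c\theta$. Comparing constant terms shows that $c$ is a root of unity, a contradiction.
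\end{proof}

\begin{cor}\label{line}
Let $T$ be a henselian normal Noetherian local ring that is not a field. Cover the closed fibre of $\P^1_T$ by the two standard affine lines. Then patching fails for the fields $F_U^h$. If $\dim T\ge2$, it also fails for all larger fields.
\end{cor}

\begin{proof}
Let $t$ be a nonzero non-unit of $T$, and let $x$ be the coordinate. The equations $z^2+z=tx$ and $z^2+z=t/x$ have no roots in $F$. By Hensel's Lemma they have roots over the first and second patch respectively. So Theorem~\ref{diamond} applies.
\end{proof}

The same two equations show that patching of vector spaces fails on the line for the fields $F_U^h,F_P^h\le F_\wp^h$ of \cite{Wang}, where $U$ is the affine line and $P=\infty$. A related failure for coherent sheaves on henselian schemes appears in \cite{Dev}, based on an example of de Jong.

\subsection{Countable covers}

\begin{thm}\label{countable}
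Let $T$ be a complete discrete valuation ring with algebraically closed residue field $k$, and let $\hat X=\P^1_T\times_T\P^1_T$. Then patching fails for $\{F_U\}$ on every countable cover $\U$. In particular, if $k$ is countable, it fails on the cover by all patches, although every finite set lies in a patch.
\end{thm}

\begin{proof}
Let $x,y$ be the coordinates, and let $t$ be a uniformizer. Each $U\in\U$ is affine, so it misses a point $(0,Q_U)$ with $Q_U\in\P^1(k)$. Choose $c_0=0,c_1,c_2,\ldots\in t^{-1}T$ with $c_n\ne c_{n-1}$, such that each $Q_U$ is the reduction of some $c_n$ with $n\ge1$. The series
$$h=\sum_{n\ge1}(c_n-c_{n-1})\Bigl(\frac{t^{4n}}{t^{4n}+x}+\frac{t^{4n}x}{t^{4n}x+1}\Bigr)$$
is a rigid meromorphic function on $0<|x|<\infty$, with poles at $-t^{\pm4n}$. On $|x|=1$ it lies in the ring $T\{x,x^{-1}\}$ of restricted power series. On the circle $|x|=|t|^{4n+2}$ the sum telescopes to give $|h-c_n|\le|t|$.

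Let $O_1,O_2\subset X$ be the open sets $x\ne\infty$ and $x\ne0$. Each is a union of two of the four standard patches. Let $\V$ be the one-dimensional problem on these four patches with basis $e_i$ over $O_i$, glued by $e_2=(y-h)e_1$.

\smallskip
{\it Step 1: $\V$ has a solution over each $U\in\U$.} Choose $n$ such that $c_n$ reduces to $Q_U$, and put $\rho=|t|^{4n+2}$. Let $W$ be the patch $x\ne\infty$, $y\ne Q_U$. Its rigid generic fibre is a closed bidisc, on which $|y-c_n|\ge1$. So $(y-h)/(y-c_n)$ is a unit where $|x|=\rho$. Hence the divisor of $y-h$ on $|x|\ge\rho$ and the divisor of $y-c_n$ on $|x|\le\rho$ glue to a divisor on the bidisc.

Coherent sheaves on an affinoid come from finite modules, and Tate algebras are factorial (\cite{BGR}, 9.4.3 and 5.2.6). So this is the divisor of some $g\in F_W$. After we scale $g$ by a power of $t$, the quotient $g/(y-h)$ is a unit of $\hat R_{W\cap O_2}$. Thus $ge_1$ over $W$ and $e_2$ over $O_2$ define a family that is regular on $W\cup O_2\supseteq U$. Proposition~\ref{criterion}, applied to $\Spec\hat R_U$, gives a solution $V_U$.

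By the intersection property, the $V_U$ form a patching problem on $\U$. By Lemma~\ref{refine}, it has a solution only if $\V$ does.

\smallskip
{\it Step 2: $\V$ has no solution.} Let $K_1,K_2,K_0$ be the fraction fields of $T\{x\}$, $T\{x^{-1}\}$, $T\{x,x^{-1}\}$. A solution would give $y-h=g_1/g_2$, where $g_i$ is a compatible pair of elements over the two patches of $O_i$. By Proposition~\ref{intersection} for the projective lines over $T\{x\}$ and $T\{x^{-1}\}$, we have $g_i\in K_i(y)$. So in $K_0[y]$, the polynomial $y-h$ divides a nonzero element of $K_1[y]$ or $K_2[y]$.

By symmetry we may assume that $h$ satisfies a nonzero polynomial over $T\{x\}$. By the identity theorem this equation holds throughout $0<|x|\le1$. Its leading coefficient then vanishes at the infinitely many poles $-t^{4n}$, which is impossible for a nonzero element of $T\{x\}$.
\end{proof}

\section{Applications}\label{applications}

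\subsection{Patching algebras and torsors}

As in \cite{HH}, Theorem~7.1, and in \cite{HKL}, an equivalence for vector spaces carries additional structure with it.

\begin{thm}
Under the hypotheses of Theorem~\ref{main}(\ref{maina}) or Theorem~\ref{hensel}, patching holds for finite dimensional associative algebras, \'etale algebras, $G$-Galois algebras, and central simple algebras. It also holds for torsors under any linear algebraic group over $F$.
\end{thm}

\begin{proof}
The equivalence $\beta$ preserves tensor products. So multiplication maps, units and group actions descend to the solution, together with the identities they satisfy. Being \'etale, Galois or central simple can be checked after the field extension from $F$ to a factor of $F_U$ or $F_U^h$. Torsors under a linear algebraic group are the same as exact $F$-linear tensor functors on its representations. Compatible local torsors therefore give such a functor into patching problems, which we compose with the inverse of $\beta$. Exactness can again be checked after a field extension.
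\end{proof}

\subsection{Complements of hyperplanes}

For the following natural covers, the positive and negative results meet.

\begin{cor}
Let $T$ be a complete discrete valuation ring with residue field $k$. Let $\hat X\subseteq\P^N_T$ be a normal integral closed subscheme, flat of relative dimension at least two. Let $A\subseteq k$ have more than $N$ elements, and cover $X$ by the patches
$$U_a=\{x_0+ax_1+\dots+a^Nx_N\ne0\},\qquad a\in A.$$
For each of the systems $\{F_U^\circ\}$ and $\{F_U^h\}$, patching holds if and only if $A$ is infinite. For $\{F_U\}$, it fails if $A$ is finite and holds if $A$ is uncountable.
\end{cor}

\begin{proof}
A point of $X$ lies outside at most $N$ of the $U_a$. So every finite set lies in some $U_a$ if $A$ is infinite, and every countable set does if $A$ is uncountable. Apply Theorems~\ref{main}, \ref{hensel} and~\ref{finite}.
\end{proof}

\end{document}
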